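\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem*{Structure}{Structure of the Paper}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Hearing a Locally Homogeneous Three-Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
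We prove that compact locally homogeneous three-manifolds with the same first five heat invariants are locally isometric, which answers a question of Lin, Schmidt and Sutton. Four invariants do not suffice. We then show that the Laplace spectrum determines every locally homogeneous elliptic three-manifold up to isometry among locally homogeneous manifolds. If the metric is sufficiently close to one of constant curvature, the spectrum determines it among all closed Riemannian manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Uniformization and geometrization make locally homogeneous metrics the basic models in dimensions two and three, so it is natural to ask how much of such a metric is recorded by the spectrum of its Laplacian $\Delta$ on functions. The most accessible spectral data of a closed $n$-manifold are its heat invariants $a_k$, defined by
$$\tr e^{-t\Delta}\sim(4\pi t)^{-n/2}\sum_{k\ge0}a_kt^k\qquad(t\searrow0).$$
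Berger showed that in dimensions two and three $a_0,a_1,a_2$ detect constant curvature \cite{Be}.

Lin, Schmidt and Sutton asked whether isospectral compact locally homogeneous three-manifolds are always locally isometric \cite{LSS1}. Using $a_0,\dots,a_3$, they proved this when one of the universal covers is a symmetric space, $\operatorname{Nil}$, $\widetilde{E(2)}$ or a nearly round $S^3$, and obtained partial results for $\widetilde{\operatorname{SL}_2(\R)}$ and $\operatorname{Sol}$. The sequel \cite{LSS2} concerns elliptic manifolds, that is, quotients $\Gamma\bs S^3$. Its main theorem says that if a locally non-isometric pair shares $a_0,\dots,a_3$ and one member is elliptic, then both are elliptic, their fundamental groups have different orders, their Ricci tensors are non-degenerate, and neither is nearly round. Whether such a pair exists, and whether it can be isospectral, was left open. (We refer throughout to the arXiv versions of these articles.)

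\subsection{On hearing the local geometry}
Such pairs exist, but one more heat invariant separates them. In fact it settles the question for all three-dimensional geometries.

\begin{thm}[Local geometry is audible]\label{thm:A}
Compact locally homogeneous three-manifolds with the same heat invariants $a_0,\dots,a_4$ are locally isometric. The invariant $a_4$ cannot be omitted: there are left-invariant metrics on $S^3$ and on $\SO(3)$ that share $a_0,\dots,a_3$ and are not locally isometric.
\end{thm}

\subsection{On hearing an elliptic three-manifold}
There are isospectral, non-isometric flat three-manifolds \cite{DR}, so in general even the whole spectrum gives only local isometry. In the elliptic case it gives everything.

\begin{thm}[Spectral rigidity of elliptic three-manifolds]\label{thm:B}
Let $(M,g)$ and $(M',g')$ be isospectral compact locally homogeneous three-manifolds. If $M$ is elliptic, then $(M,g)$ and $(M',g')$ are isometric.
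\end{thm}

For constant curvature this is a theorem of Ikeda and Yamamoto \cite{IY,Ya,Ik}, which we use. For two left-invariant metrics on $S^3$, or two on $\SO(3)$, it is due to Schmidt and Sutton (see \cite{LSS2}), with a second proof by Lauret \cite{La}. On these two groups there are analogues for the Dirac operator \cite{KS} and for one-forms \cite{HL}. Heat invariants cannot prove Theorem~\ref{thm:B}, since they do not distinguish locally isometric quotients of equal volume.

\subsection{On hearing local homogeneity}
Ideally one would assume nothing about the second manifold. We achieve this on a neighborhood of the constant curvature metrics. A metric is \emph{$\delta$-pinched} if, after scaling, its sectional curvatures lie in $[\delta,1]$.

\begin{thm}[Rigidity among all manifolds]\label{thm:C}
For every $N\ge1$ there is a $\delta_N<1$ such that every $\delta_N$-pinched locally homogeneous elliptic three-manifold with fundamental group of order $N$ is determined up to isometry by its spectrum among all closed Riemannian manifolds.
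\end{thm}

As far as we know, no elliptic three-manifold of non-constant curvature was previously known to have this property. For an arbitrary closed three-manifold, Li, Wu and Zhou recently proved that the isospectral set is compact \cite{LWZ}. Our $\delta_N$ is not effective, and we do not know whether the pinching hypothesis can be removed.

\begin{Structure}
In Section~\ref{sec:heat} we compute $a_4$ and prove Theorem~\ref{thm:A}. Section~\ref{sec:groups} lists the possible deck groups of locally homogeneous elliptic three-manifolds. Sections~\ref{sec:Berger} and~\ref{sec:generic} distinguish them spectrally, for Berger and generic metrics respectively, and so prove Theorem~\ref{thm:B}. Theorem~\ref{thm:C} is proved in Section~\ref{sec:all}.
\end{Structure}

\section{The fifth heat invariant and local geometry}\label{sec:heat}

The first four heat invariants leave at most two candidates for the local geometry (cf.\ \cite{LSS1}). We find $a_4$ by evaluating it on two families of metrics, and then show that it chooses between the candidates.

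\subsection{A formula for $a_4$}
For $\mu\in\R^3$ let $X_\mu$ be the simply-connected Lie group with a left-invariant orthonormal frame satisfying $[E_2,E_3]=(\mu_2+\mu_3)E_1$ and its cyclic permutations \cite{Mi}. Its Ricci eigenvalues are $2\mu_i\mu_j$ $(i<j)$. Its isometry class is unchanged by permuting the $\mu_i$ or replacing $\mu$ by $-\mu$. A compact locally homogeneous three-manifold is locally symmetric or is covered by some $X_\mu$ \cite{LSS1}. In the latter case $b_k=a_k/a_0$ is the $k$-th on-diagonal heat coefficient of $X_\mu$, a symmetric homogeneous polynomial of degree $2k$ in $\mu$.

Let $P_1,P_2,P_3$ be the elementary symmetric polynomials in $\mu$, and put
$$u=P_1^2,\quad A=P_2,\quad C=P_1P_3,\quad w=P_3^2,\quad D=A^2-4C,\quad K=Du+5w.$$
By \cite[Section 4]{LSS2},
\begin{equation}\label{eq:b123}
3b_1=A,\qquad 30b_2=3A^2-4C,\qquad 7!\,b_3=184A^3-576AC-48K,
\end{equation}
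and if all $\mu_i+\mu_j$ $(i\ne j)$ are positive, then $X_\mu$ is a three-sphere with
\begin{equation}\label{eq:vol}
\vol X_\mu=16\pi^2/(P_1P_2-P_3).
\end{equation}
We also need the discriminant
\begin{equation}\label{eq:disc}
\mathfrak d=\prod_{i<j}(\mu_i-\mu_j)^2=Du-27w-4A^3+18AC.
\end{equation}

\begin{prop}\label{prop:b4}
For every $\mu\in\R^3$,
$$7560\,b_4=16Du^2+8A(A^2-10D)u-552Aw+131A^4-744A^2C+768C^2.$$
\end{prop}

\begin{proof}
First let $\mu=(1,1,s)$ with $s>1$. The eigenvalues of this Berger sphere are $\frac{s+1}2(n^2-1)+\frac{s^2-1}4k^2$, with multiplicity $n$, where $|k|<n$ and $n-k$ is odd. So the heat trace is
$$e^{t(s+1)/2}\,\E\sum_{n\ge1}n\frac{\sin n\varphi}{\sin\varphi}e^{-t(s+1)n^2/2},$$
where $\varphi$ is a centered Gaussian of variance $t(s^2-1)/2$. By Poisson summation the sum is, near $\varphi=0$ and up to exponentially small terms, a constant times $t^{-3/2}e^{-\varphi^2/2t(s+1)}\varphi/\sin\varphi$. The two Gaussians combine to one of variance $\tau=t(s-1)$. The Taylor series of $\varphi/\sin\varphi$ now gives
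$$\sum b_kt^k=e^{t(s+1)/2}\Big(1+\frac\tau6+\frac{7\tau^2}{120}+\frac{31\tau^3}{1008}+\frac{127\tau^4}{5760}+\cdots\Big).$$
Hence $7560\,b_4=384s^4-768s^3+1008s^2-408s+99$. This agrees with the asserted formula, in which $u=(s+2)^2$, $A=2s+1$, $C=s(s+2)$ and $w=s^2$.

The difference of the two sides is thus a symmetric polynomial vanishing when $\mu_1=\mu_2$, so it equals $(c_1u+c_2A)\mathfrak d$ for constants $c_1,c_2$. At $\mu=(-q,q,p)$ this is $4q^2(p^2-q^2)^2(c_1p^2-c_2q^2)$. It therefore suffices to verify the formula there modulo $q^6$, where it reads
\begin{equation}\label{eq:E2}
7560\,b_4=64q^2p^6+1104q^4p^4+O(q^6).
\end{equation}

Let $p>q>0$ and $\omega^2=p^2-q^2$. Then $X_\mu=\R^2\rtimes\R$, and the Fourier transform on $\R^2$ turns $\Delta$ into $-\partial_z^2+|e^{zW}\xi|^2$ with $W=\left(\begin{smallmatrix}0&p-q\\-p-q&0\end{smallmatrix}\right)$. Let $(B_s)_{0\le s\le1}$ be $\sqrt{2t}$ times a standard Brownian bridge. Applying the Feynman--Kac formula and integrating in $\xi$, we find that the heat kernel on the diagonal is $(4\pi t)^{-3/2}\E(1+Y)^{-1/2}$, where
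$$1+Y=\det\int_0^1e^{B_sW^T}e^{B_sW}ds=\frac12\int_0^1\!\!\int_0^1\|e^{(B_s-B_r)W}\|_{\rm HS}^2\,ds\,dr.$$
Since $\frac12\|e^{zW}\|^2_{\rm HS}=1+q^2\omega^{-2}(1-\cos2\omega z)$, we have
$$Y=q^2\omega^{-2}(1-R),\qquad R=\Big|\int_0^1e^{2i\omega B_s}ds\Big|^2.$$
As $0\le Y\le8q^2\max B_s^2$, we may expand in powers of $Y$, and only $1-\frac12Y+\frac38Y^2$ matters modulo $q^6$.

Put $T=4\omega^2t$. Gaussian integration gives $\E R^m=\E e^{-T\Var h}$, where $h$ is a step function on $\R/\Z$ with $m$ jumps $+1$ and $m$ jumps $-1$ at independent uniform points, and $\Var h=\int h^2-(\int h)^2$. For $m=1$ we have $\Var h=v(1-v)$ with $v$ uniform on $[0,1]$, so $\E(\Var h)^4=\frac1{630}$. For $m=2$, let $v$ have density $6v(1-v)$ and let $\xi$ be independent and uniform on $[-1,1]$. With probability $\frac13$ the jumps alternate and $\Var h=v(1-v)$. Otherwise $\Var h=v-v^2\xi^2$. Thus
$$\E(\Var h)^4=\tfrac13\cdot\tfrac1{462}+\tfrac23\cdot\tfrac{157}{2310}=\tfrac{29}{630}.$$
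The coefficients of $T^4$ in $\E(1-R)$ and $\E(1-R)^2$ are therefore $-\frac1{15120}$ and $\frac{27}{15120}$. This gives $7560\,b_4=64q^2\omega^6+1296q^4\omega^4+O(q^6)$, which is \eqref{eq:E2}.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:A}}
\begin{proof}
Among compact locally homogeneous three-manifolds, a locally symmetric one is determined up to local isometry by $a_0,\dots,a_3$ \cite[Corollary 1.2]{LSS1}. So let the universal covers be $X_\mu$ and $X_{\mu'}$. By \eqref{eq:b123} they share $A,C,D$ and $K$. If $(u,w)=(u',w')$, then $(P_1,P_3)=\pm(P_1',P_3')$, so $\mu'$ is a permutation of $\pm\mu$ and we are done.

Suppose $D=0$. Then $w=w'$. If $w\ne0$, then $u=C^2/w=u'$. If $w=0$, then $A=C=0$ and both spaces are flat, because $2A,4C,8w$ are the elementary symmetric functions of the Ricci eigenvalues.

Now suppose $D\ne0$ and $(u,w)\ne(u',w')$. The numbers $y=Du$ and $z=5w$ have sum $K$ and product $5DC^2$, so $(y',z')=(z,y)$ and $y\ne z$. As $u,w,u',w'\ge0$, it follows that $D>0$ and $K>0$. By Proposition~\ref{prop:b4},
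$$0=\frac{7560\,D\,(b_4-b_4')}{y-z}=16K+8A^3+\frac{152}5AD.$$
Hence $A<0$. Rescale so that $A=-1$; then $10K=5+19D$ and $4C=1-D$. Using \eqref{eq:disc} we obtain the incompatible inequalities
\begin{align*}
0&\le\mathfrak d+\mathfrak d'=-\tfrac{22}5K+8-36C=\tfrac{16}{25}(D-5),\\
0&<(y-z)^2=K^2-20DC^2=\tfrac1{100}(5-D)(125D^2+14D+5).
\end{align*}
This proves the first assertion.

For the second, fix $A=1$, $D=5/28^2$ and $C=(1-D)/4$. For $r\in\{\frac{19}{10},\frac{10}{19}\}$ put $P_1=\sqrt{28rC}$, $P_2=1$ and $P_3=C/P_1$. In both cases
$$\mathfrak d>\tfrac12-\tfrac92D-27w>0.5-0.03-0.46>0,$$
so the $P_i$ come from a real vector $\mu$, whose entries are necessarily positive. Both values of $r$ give the same $K=\frac5{28}C(r+r^{-1})$, hence the same $b_1,b_2,b_3$. By \eqref{eq:vol}, the volumes of the two spheres have ratio $(28\cdot\frac{19}{10}-1)/(28-\frac{19}{10})=2$. The smaller sphere and the quotient of the larger by $\pm1$ are the required pair.
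\end{proof}

\section{Deck groups of locally homogeneous elliptic three-manifolds}\label{sec:groups}

A locally homogeneous elliptic three-manifold is the quotient of a left-invariant metric on $S^3$ by a finite group $\Gamma$ of isometries acting freely. The finite groups acting freely on the round sphere are classical \cite{TS}. We need them up to conjugacy in the smaller isometry groups of the other left-invariant metrics.

Regard $S^3$ as the unit quaternions, with imaginary units $e_1=i,e_2,e_3$, and let $S^1=\{e^{i\theta}\}$. Define $\rho:S^3\times S^3\to\SO(4)$ by $\rho(l,r)x=lxr^{-1}$; then $\rho(l,r)$ has a fixed point exactly when $l$ and $r$ are conjugate. Up to isometry, a left-invariant metric makes $e_1,e_2,e_3$ orthogonal. If it is not round, there are two cases, with the following isometry groups \cite[Section 2.4]{LSS2}:
\begin{itemize}
\item \emph{Berger}: $|e_1|\ne|e_2|=|e_3|$, with group $\rho(S^3\times(S^1\cup e_2S^1))$;
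\item \emph{generic}: the $|e_a|$ are distinct, with group $\rho(S^3\times Q_8)$, where $Q_8=\{\pm1,\pm e_1,\pm e_2,\pm e_3\}$.
\end{itemize}
We identify $\rho(S^3\times S^1)$ with $\U(2)$, so that $\rho(1\times S^1)$ consists of the scalars. The Hopf map $x\mapsto xix^{-1}$ intertwines a Berger isometry $\rho(l,r)$ with $\pm\Ad(l)\in\operatorname O(3)$, where the sign is $+$ exactly when $r\in S^1$. The kernel of this homomorphism is the group of scalars.

Throughout, $N=|\Gamma|$. If $N$ is even then $-1\in\Gamma$, since no other involution acts freely. We write $\mathbf C_m,\mathbf D_m,\mathbf T,\mathbf O,\mathbf I$ for the cyclic, dihedral and polyhedral groups, and a star for preimages in $S^3$. Let $\mathbf S_{2m}$ be the group of order $2m$ generated by a rotation through $\pi/m$ followed by reflection in the plane perpendicular to its axis.

\begin{lem}\label{lem:Bgroups}
Let $\Gamma$ be a finite group of isometries of a Berger metric, acting freely. Let $G$ be its image in $\operatorname O(3)$ and $d$ the order of its scalar subgroup. If $G$ is a cyclic group of rotations, then $\Gamma$ is conjugate in $\U(2)$ to
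$$\Gamma_p=\langle\diag(\zeta,\zeta^p)\rangle,\qquad\zeta=e^{2\pi i/N},\quad\gcd(p,N)=1.$$
Otherwise $G$ is $\mathbf D_m$ $(m\ge2)$, $\mathbf T$, $\mathbf O$, $\mathbf I$ or $\mathbf S_{2m}$, and $(G,d)$ determines $\Gamma$ up to conjugacy in $\U(2)$.
\end{lem}

\begin{proof}
In the first case $\Gamma$ is an abelian subgroup of $\U(2)$, and we diagonalize it.

If $G\le\SO(3)$ is not cyclic, then $d$ is even and $\Gamma=\{zl:l\in G^*,\ z^d=\chi(l)\}$ for a character $\chi$ of $G$. Freeness says that $\chi(l)\ne\omega^d$ for each eigenvalue $\omega$ of $l\ne\pm1$. So $\chi=-i^d$ on the involutions of $G$, and these generate $G$ unless $G=\mathbf T$. For $\mathbf T$, the elements of order three show that $\chi$ is trivial exactly when $3\nmid d$. The two non-trivial characters of $\mathbf T$ are conjugate under $\mathbf O$.

Finally let $G\not\le\SO(3)$. All elements of order four in $S^3$ are conjugate, so by freeness $G$ contains no reflection. The list of finite subgroups of $\operatorname O(3)$ then gives $G=\mathbf S_{2m}$. After conjugation by a left translation, $\Gamma$ is generated by its scalars and an element $\rho(e^{i\pi(m+1)/2m},r)$ with $r\in e_2S^1$. Conjugation by a scalar makes $r=e_2$.
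\end{proof}

\begin{lem}\label{lem:Ggroups}
Up to conjugation by a left translation, a finite group of isometries of a generic metric that acts freely is one of the following:
\begin{enumerate}
\item a finite subgroup of $S^3$, acting on the left;
\item $\Lambda_a=\langle-1,\rho(e^{i\pi(m+1)/2m},e_a)\rangle$, where $N=4m$ and $a\in\{1,2,3\}$;
\item $\Pi=\rho(\mathbf C_{2n}\times Q_8)$, where $N=8n$ and $n$ is odd.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $\Gamma$ contains $\rho(l,r)$ with $r\ne\pm1$. Choose $e_b$ not commuting with $r$, and apply the last paragraph of the previous proof with the circle through $e_b$ acting on the right. It shows that $\Gamma$ is generated by some $\rho(e^{i\pi(m+1)/2m},e_a)$ together with either $-1$ or $\rho(1,e_b)$. The square of the first generator is $\rho(e^{i\pi/m},1)$. So if $\rho(1,e_b)\in\Gamma$, freeness forces $m$ to be odd, and we are in case (3).
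\end{proof}

\begin{rem}
The classification in the arXiv version of \cite{LSS2} considers only subgroups of the identity component of the isometry group. It therefore omits $\Lambda_a$, $\Pi$ and the groups with $G=\mathbf S_{2m}$. For instance, a generic metric covers four non-isometric metrics on the lens space of order four. We do not use that classification.
\end{rem}

\section{On hearing the deck group of a Berger metric}\label{sec:Berger}

The eigenvalues of a Berger metric are explicit, but different representations may share an eigenvalue. We handle these coincidences with an arithmetic lemma and a trace formula.

Let $\mathcal H_{n,k}$ be the $n$-dimensional space of harmonic polynomials on $\mathbb C^2$ of bidegree $(a,b)$, where $n=a+b+1$ and $k=a-b$. After scaling, $\Delta+1$ acts on $\mathcal H_{n,k}$ by
\begin{equation}\label{eq:Q}
Q(n,k)=n^2+\beta k^2=(n-k)^2+2(n-k)k+\epsilon k^2,
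\end{equation}
where $\beta\ne0$ and $\epsilon=1+\beta>0$. On $\mathcal C=\{(n,k)\in\Z^2:0\le k<n,\ n-k\text{ odd}\}$ put
$$M(n,k)=\dim(\mathcal H_{n,k}+\mathcal H_{n,-k})^\Gamma.$$
This vanishes unless $d\mid k$. Throughout this section, $\Gamma$ and $\Gamma'$ are groups as in Lemma~\ref{lem:Bgroups} with isospectral quotients. The volume shows that they have the same order $N$. Primes indicate objects attached to $\Gamma'$.

\subsection{Recovering the base orbifold}

\begin{lem}\label{lem:scale}
For every value $Q_0$ of $Q$ on $\mathcal C$ and every positive integer $\lambda$ prime to $2N$,
$$\sum_{P\in\mathcal C,\ Q(P)=Q_0}\big(M(\lambda P)-M'(\lambda P)\big)=0.$$
\end{lem}

\begin{proof}
By the character formula, the sum is an affine function of $\lambda$ on each invertible residue class modulo $4N$. By isospectrality it vanishes if $\lambda$ is \emph{good}, meaning that every point of $\mathcal C$ with $Q=\lambda^2Q_0$ is divisible by $\lambda$. So it suffices to find infinitely many good $\lambda$ in each such class.

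If $\beta$ is irrational, then $Q$ is injective on $\mathcal C$ and all odd $\lambda$ are good. Let $\beta=r/s$ with integers $r$ and $s>0$. Suppose $-rs$ is not a square, and consider the primes not dividing $2Nrs$ modulo which $-rs$ is a non-residue. Such a prime divides $sn^2+rk^2$ only if it divides $n$ and $k$, so all products of such primes are good. By Dirichlet's theorem these primes fill the complement of an index-two subgroup of $(\Z/4Nrs\Z)^\times$, and this complement generates the group.

If $-rs=c^2$ with $c>0$, then $c<s$ and the equation reads $(sn-ck)(sn+ck)=\lambda^2s^2Q_0$. On $\mathcal C$ the ratio of the two factors is at most $(s+c)/(s-c)$. So a large prime $\lambda$ must divide both factors, and is good.
\end{proof}

\begin{lem}\label{lem:base}
The groups $G$ and $G'$ are conjugate, and $d=d'$.
\end{lem}

\begin{proof}
The number $h_j=M(2j+1,0)$ is the dimension of the $G$-invariant spherical harmonics of degree $j$ on $S^2$. By \eqref{eq:Q}, only $(1,0)$ has $Q=1$. So $h_j=h_j'$ whenever $2j+1$ is prime to $2N$, which happens for infinitely many $j$ of each parity.

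If $-I\notin G$, then $h_j=(2j+1)/|G|+O(1)$. If $-I\in G$, the main term is multiplied by $1+(-1)^j$. Hence $G$ and $G'$ have the same order $f$, and $d=d'=N/f$. Moreover, if one contains $-I$ then so does the other, and both are $\mathbf S_f$.

Otherwise $h_j-h_j'$ is periodic in $2j+1$ with period $4f$, so it vanishes whenever $2j+1$ is prime to $2f$. We have $h_2=0$ for $\mathbf T$ and $\mathbf O$, and $h_8=0$ for $\mathbf I$, whereas $h_j\ge1$ for even $j$ in all other cases. This leaves $\mathbf C_{2m}$, $\mathbf D_m$ and, for even $m$, $\mathbf S_{2m}$. For even $m$, the pair $(h_{m-1},h_m)$ is respectively $(1,1)$, $(0,2)$ and $(0,1)$. For odd $m$, both $\Gamma$ and $\Gamma'$ lie in $\U(2)$, so $M(n,k)$ and $M'(n,k)$ are even for $k>0$. The multiplicity of $9$ as an eigenvalue of $\Delta+1$ then has the parity of $h_1$, which is $1$ for $\mathbf C_{2m}$ and $0$ for $\mathbf D_m$.
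\end{proof}

\subsection{Lens spaces}
It remains to treat $\Gamma=\Gamma_p$ and $\Gamma'=\Gamma_{p'}$ with the same $d=\gcd(p-1,N)$ and $f=N/d$. If $f\le2$ then $p\equiv p'$, so assume $f\ge3$. Let $p^*$ be the inverse of $p$ modulo $N$; the groups $\Gamma_p$ and $\Gamma_{p^*}$ are conjugate in $\U(2)$. Define a unit $r$ modulo $f$ and an angle $\alpha$ modulo $\pi$ by
$$r\cdot\frac{1-p}d\equiv1\pmod f,\qquad\alpha=\frac{\pi(1-p)}N,$$
and define $r^*,\alpha^*$ from $p^*$ in the same way. The angles $\alpha,\alpha^*$ have order $f$ modulo $\pi$, and $pp^*\equiv1$ becomes
\begin{equation}\label{eq:rr}
r+r^*\equiv d\pmod f.
\end{equation}
The diagonal torus acts on $\mathcal H_{n,k}$ with weights $(k-v,v)$, $-b\le v\le a$. Therefore, for odd $\lambda>0$,
\begin{equation}\label{eq:ray}
\tfrac12M(\lambda(d+1),\lambda d)=\#\{v\in\Z:-\lambda/2<v<\lambda d+\lambda/2,\ v\equiv\lambda r\!\!\pmod f\}.
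\end{equation}
Now $M=M'$ except at points where $k$ is a positive multiple of $d$, and among those points $(d+1,d)$ uniquely minimizes $Q$. So by Lemma~\ref{lem:scale}, \emph{the count \eqref{eq:ray} is the same for $\Gamma$ and $\Gamma'$ whenever $\lambda$ is prime to $2N$}.

Our second invariant comes from the exceptional Hopf fibers. It is an explicit counterpart of the wave invariants of a closed geodesic (cf.\ \cite{DG}).

\begin{lem}\label{lem:fiber}
Let $\eta=2\pi/(N\epsilon)$. For $c=1,2$, the signed measure
$$\mathfrak m_c=\sum_{a=\alpha,\,\alpha^*}\frac{\sin c(a-\eta)}{\sin ca}\,\delta_{\sin^2c(a-\eta)}$$
is the same for $\Gamma$ and $\Gamma'$. The sum has two terms even if $\alpha=\alpha^*$.
\end{lem}

\begin{proof}
For a non-scalar $\gamma\in\U(2)$ with eigenvalues $e^{i(\pm a_0-\varphi)}$, put $\Theta_\gamma=\tr(\gamma e^{-t(\Delta+1)})$. Let $w=\varphi+\sqrt\beta\,x$, where $x$ is a centered Gaussian of variance $2t$. For either sign of $\beta$ we have $\E e^{ikw}=e^{ik\varphi-t\beta k^2}$. Summing over $k$ and then applying Poisson summation in $n$ gives
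$$\Theta_\gamma=\E\sum_{n\ge1}\frac{\sin na_0\,\sin nw}{\sin a_0\,\sin w}e^{-tn^2}
=\frac14\sqrt{\frac\pi t}\;\E\sum_{a\in\pm a_0+2\pi\Z}\frac{e^{-(w-a)^2/4t}}{\sin a\,\sin w}.$$
Convergence is ensured by $\beta>-1$. Put $\theta=a-\varphi$, $\psi=a-\theta/\epsilon$ and $\sigma=\sqrt{\beta/\epsilon}$. Then
$$(w-a)^2+(w-\varphi)^2/\beta=\theta^2/\epsilon+(w-\psi)^2/\sigma^2.$$
Integrating term by term, in the principal value sense, we obtain
$$8\sqrt\epsilon\,t\,\Theta_\gamma=\sum_a\frac1{\sin a}\;\mathrm{p.v.}\!\int_\R\frac{e^{-(\theta^2/\epsilon+z^2)/4t}}{\sin(\psi+\sigma z)}\,dz+\sum_sc_se^{-s/4t}.$$
The last sum is absent if $\beta>0$. If $\beta<0$, it collects the residues and half-residues met in moving the contour from $\operatorname{Re}w=\varphi$ to $\operatorname{Re}w=\psi$. Each $a$ produces $O(1+|\theta|)$ such terms, with bounded constant coefficients and with $s\ge\theta^2$.

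The right side is thus the Laplace transform, in the variable $1/4t$, of a tempered distribution supported in $s\ge0$. Off a discrete set this distribution is the function
\begin{equation}\label{eq:density}
\sum_{a:\ \theta^2/\epsilon<s}\frac{\sin\psi}{\sin a}\cdot\frac{\cos\sigma z}{z(\sin^2\psi-\sin^2\sigma z)},\qquad z=\sqrt{s-\theta^2/\epsilon}.
\end{equation}
The two groups have the same scalars and the same heat trace. By uniqueness of the Laplace transform, the sums of \eqref{eq:density} over their non-scalar elements agree. All the $\theta$ lie in $\frac{2\pi}N\Z$, and each term is meromorphic in $z$. By induction on $|\theta|$ and analytic continuation, the sums of the terms with a given $|\theta|$ agree. Hence so do the measures $\sum\frac{\sin\psi}{\sin a}\delta_{\sin^2\psi}$ formed from those terms.

Replacing $\gamma$ by $\gamma^{-1}$ shows that $\theta$ and $-\theta$ contribute equally. The terms with a given $\theta$ correspond to the non-scalar $\gamma$ having $e^{i\theta}$ as an eigenvalue. For $\theta=2\pi c/N$ these are $\diag(\zeta^c,\zeta^{cp})$ and $\diag(\zeta^{cp^*},\zeta^c)$, for which $a\equiv c\alpha$ and $a\equiv c\alpha^*$ modulo $\pi$.
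\end{proof}

\begin{prop}\label{prop:Berger}
Isospectral quotients of a Berger metric are isometric.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:Bgroups} and~\ref{lem:base} we are in the situation above. Suppose $p'\not\equiv p,p^*$. Then the pairs $\{\alpha,\alpha^*\}$ and $\{\alpha',\alpha'^*\}$ are disjoint. Angles are compared modulo $\pi$.

\emph{Case 1: $\mathfrak m_1\ne0$.} Let $\sin^2\psi$ be an atom; then $\sin\psi\ne0$. Only the angles $\eta\pm\psi$ can contribute to it. By disjointness they are distinct, and we may suppose that $\eta+\psi$ occurs $\nu\ge1$ times in the first pair and $\eta-\psi$ occurs $\nu'\ge1$ times in the second. Then
$$\nu\sin(\eta-\psi)=-\nu'\sin(\eta+\psi).$$
Both angles have order $f$, so the squares of these sines are Galois conjugate. Taking norms gives $\nu=\nu'$, whence $\sin\eta\cos\psi=0$. Since the two angles are distinct, $\eta\equiv0$.

Now $\mathfrak m_1=\cos\eta\,(\delta_{\sin^2\alpha}+\delta_{\sin^2\alpha^*})$. By disjointness we may assume that $\alpha'\equiv-\alpha$ and $\alpha'^*\equiv-\alpha^*$, that is, $r'\equiv-r$ and $r'^*\equiv-r^*$. By \eqref{eq:rr}, $2d\equiv0\pmod f$. If $f\mid d$, then $r'\equiv r^*$, which is excluded. So $d\equiv f/2$, and the interval $[0,d]$ represents the classes $0,\dots,f/2$ once more than the others. Exactly one of $\pm r$ is among these classes. Thus the counts \eqref{eq:ray} differ for $\lambda=1$, a contradiction.

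\emph{Case 2: $\mathfrak m_1=0$.} Each pair is then either $\{\eta,\eta\}$, or $\{\eta+\psi,\eta-\psi\}$ with $\sin\psi\ne0$ and $\sin(\eta+\psi)=\sin(\eta-\psi)$. By disjointness the second possibility occurs, so $\eta\equiv\pi/2$. Since $f\ge3$, the first possibility then does not occur. Hence $\alpha^*\equiv-\alpha$ and $\alpha'^*\equiv-\alpha'$, and $f\mid d$ by \eqref{eq:rr}.

Now $\mathfrak m_2=-2\delta_{\sin^22\alpha}$, so we may assume $\alpha'\equiv\alpha+\pi/2$. As both angles have order $f$, this forces $4\mid f$ and $r'\equiv r+f/2$. Also $f\ne4$, since $r'\not\equiv-r$. The count \eqref{eq:ray} equals
$$\lambda d/f+\#\{v:|v|<\lambda/2,\ v\equiv\lambda r\!\!\pmod f\}.$$
The difference of the two counts has period $2f$ in $\lambda$, so it vanishes for all $\lambda$ prime to $2f$. Take $\lambda=f/2-1$. The integers $|v|<\lambda/2$ represent each class modulo $f/2$ exactly once, apart from the non-unit $f/4$. So exactly one of them is congruent modulo $f$ to either $\lambda r$ or $\lambda r'\equiv\lambda r+f/2$. The counts differ by one, a contradiction.
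\end{proof}

\section{On hearing the deck group of a generic metric}\label{sec:generic}

For a generic metric the eigenvalues are not explicit, but we can describe the bottom of the spectrum. Together with one heat kernel estimate, this separates the groups of Lemma~\ref{lem:Ggroups}.

\subsection{Low eigenvalues}
Let $V_j$ be the representation of $S^3$ of spin $j$, with angular momentum operators $J_1,J_2,J_3$. Then $L^2(S^3)=\bigoplus V_j\otimes V_j$, and $\Delta$ acts on the second factor by
$$H=x_1J_1^2+x_2J_2^2+x_3J_3^2,\qquad x_a=4/|e_a|^2.$$
We may assume $x_1<x_2<x_3$. Only integer $j$ will occur. Split $V_j$ into four $H$-invariant \emph{blocks}: $V_j^0$ is fixed by $Q_8$, and on $V_j^a$ the element $e_a$ acts by $1$ and the other two $e_b$ by $-1$. The unit vector $v_0\in\ker J_3$ lies in the block $W_j$, where $W_j=V_j^0$ for even $j$ and $W_j=V_j^3$ for odd $j$. Let $\nu_j$ be the least eigenvalue of $H$ on $W_j$, and put $\tau=4x_1+x_2+x_3$.

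\begin{lem}[cf.\ \cite{La} for (1) and (2)]\label{lem:low}
Let $\{a,b,c\}=\{1,2,3\}$.
\begin{enumerate}
\item $H=x_b+x_c$ on the line $V_1^a$ and $H=4x_a+x_b+x_c$ on the line $V_2^a$. For $j\ge2$, $H>x_b+x_c$ on $V_j^a$.
\item $H\ge j^2x_1+jx_2+(x_3-x_2)J_3^2$ on $V_j$, and $\nu_2\le3(x_1+x_2)$.
\item With multiplicity, the eigenvalues of $H$ on $\bigoplus V_j$ that are at most $\tau$ are those on $V_1^1,V_1^2,V_2^1$, together with those $\nu_j$ that are at most $\tau$, each counted once.
\item $\nu_{j+1}\ge\nu_j+(2j+1)x_1+x_2$.
\end{enumerate}
\end{lem}

\begin{proof}
On $V_j^a$ the eigenvalues of $J_b^2$ and $J_c^2$ are odd squares. Since $J_1^2+J_2^2+J_3^2=j(j+1)$, this gives (1). For (2), test $H$ on $v_0$ and note that
$$T_j:=H-j^2x_1-jx_2=(x_2-x_1)(j^2-J_1^2)+(x_3-x_2)J_3^2.$$
By (2), the quadratic form of $H$ exceeds $\tau$ on unit vectors of $v_0^\perp$ for $j\ge3$, and of $v_0^\perp\cap V_2^0$ for $j=2$. With (1) and the min-max principle, this gives (3).

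For (4), realize $V_j$ as the functions of an integer $k\in[-j,j]$, with weights $w_k=\binom{2j}{j+k}$, with $J_3f(k)=kf(k)$ and $2J_1f(k)=\sum_\pm(j\mp k)f(k\pm1)$. Then
\begin{equation}\label{eq:T}
T_jf(k)=\frac{x_2-x_1}4\sum_\pm(j\mp k)(j\mp k-1)\big(f(k)-f(k\pm2)\big)+(x_3-x_2)k^2f(k).
\end{equation}
Restrict to even $k$. By Perron--Frobenius, the least eigenvalue $\theta_j$ has a positive even eigenfunction $f$. It is not orthogonal to $v_0$, so $\theta_j=\nu_j-j^2x_1-jx_2$. For even $0\le k\le j-2$, summing \eqref{eq:T} shows that $f(k)-f(k+2)$ is a positive multiple of
$$\sum_{|l|\le k,\ l\text{ even}}w_l\big(\theta_j-(x_3-x_2)l^2\big)f(l).$$
The complete sum is zero, and the terms pass from positive to negative as $|l|$ grows. So $f$ is non-increasing in $|k|$. The same holds for the corresponding eigenfunction $F$ of $T_{j+1}$. For $|k|\le j$,
$$(T_{j+1}-T_j)F(k)=\tfrac12(x_2-x_1)\sum_\pm(j\mp k)\big(F(k)-F(k\pm2)\big).$$
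Pairing with $f$ shows that $(\theta_{j+1}-\theta_j)\sum w_kF(k)f(k)$ equals
$$(x_2-x_1)\sum_{0\le k<j,\ k\text{ even}}w_{k+1}\big(F(k)-F(k+2)\big)\big((j+k+1)f(k)-(j-k-1)f(k+2)\big),$$
which is non-negative. Hence $\theta_{j+1}\ge\theta_j$.
\end{proof}

\subsection{A heat kernel estimate}

\begin{lem}\label{lem:length}
If the quotients by $\mathbf D_m^*$ and $\Lambda_a$ are isospectral, then $x_3=m^2x_a$.
\end{lem}

\begin{proof}
Let $p_t$ be the heat kernel and $d$ the distance on $S^3$. We use three standard facts as $t\searrow0$. First, $-4t\log p_t\to d^2$ uniformly. Second, $p_t=O(t^{-3/2}e^{-d^2/4t})$ locally uniformly off the cut locus (see \cite{Mo} for both). Third, $p_t\ge ct^{-3/2}e^{-d^2/4t}$ everywhere, by comparison with a hyperbolic space \cite{CY}.

The heat trace of $\Gamma\bs S^3$ is the mean over $\Gamma$ of the positive functions $I_\gamma=\int p_t(x,\gamma x)\,dx$. Both groups contain $\rho(\mathbf C_{2m}\times1)$ with index two, and the other elements of $\mathbf D_m^*$ are conjugate to $i$. Hence
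\begin{equation}\label{eq:I}
2m\,I_{\rho(i,1)}=\sum_\alpha I_{\rho(e^{i\alpha},e_a)},\qquad\alpha\in\tfrac\pi2+\tfrac\pi{2m}+\tfrac\pi m\Z\pmod{2\pi}.
\end{equation}

The left side is a constant times the integral of $p_t(1,y)$ over the two-sphere of imaginary unit quaternions $y$. Let $\sigma$ be a shortest path from $1$ to $y$, parametrized by round arclength, and put $v=\sigma^{-1}\dot\sigma$. Its round length is bounded and at least $\pi/2$, and its speed is at least $|e_3|+c(v_1^2+v_2^2)$. The curve $\sigma e_3\sigma^{-1}$ has Euclidean speed $2(v_1^2+v_2^2)^{1/2}$, and its endpoints are $2(y_1^2+y_2^2)^{1/2}$ apart. By Cauchy--Schwarz,
$$d(1,y)\ge\delta+c'(y_1^2+y_2^2),\qquad\delta=\tfrac\pi2|e_3|,$$
with equality at $y=\pm e_3$. These are not cut points of $1$, because $s\mapsto e^{\pm se_3}$ minimizes up to $s=\pi$. So the left side of \eqref{eq:I} is $O(t^{-1/2}e^{-\delta^2/4t})$. Comparing exponential rates shows that $\delta$ is also the least displacement of the isometries on the right side.

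Choose such an isometry $\gamma=\rho(e^{i\alpha},e_a)$ and a point $x$ with $d(x,\gamma x)=\delta$. The set of points with displacement $\delta$ contains a shortest segment from $x$ to $\gamma x$, and it is invariant under left multiplication by $S^1$. If the segment does not lie in $S^1x$, this set contains a piece of smooth surface. The displacement function is semiconcave, so it is at most $\delta+O(s^2)$ at distance $s$ from that surface. Then $I_\gamma\ge ct^{-1}e^{-\delta^2/4t}$, contradicting \eqref{eq:I}.

So the segment lies on the circle $s\mapsto xe^{s\xi}$, where $\xi=x^{-1}ix$. Since $\gamma x=xe^{\alpha\xi}e_a^{-1}$ is on this circle, $\xi=\pm e_a$, and $\delta$ is an odd multiple of $\frac\pi{2m}|e_a|$. Taking $\alpha=\frac\pi2+\frac\pi{2m}$ and $\xi=e_a$ shows that $\delta\le\frac\pi{2m}|e_a|$. Therefore $|e_a|=m|e_3|$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:B}}

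\begin{prop}\label{prop:generic}
Isospectral quotients of a generic metric are isometric.
\end{prop}

\begin{proof}
The groups have the same order $N$. If $4\nmid N$, Lemma~\ref{lem:Ggroups} leaves only $\mathbf C_N$. Let $N=4m$. Then the groups contain $-1$, and the spectrum is the union of the spectra of the blocks, each repeated the following number of times.
\begin{itemize}
\item For $F\le S^3$ acting on the left: $\dim V_j^F$, on every block. This is odd for $\mathbf C_N$, and is $\lfloor j/m\rfloor+\frac12(1+(-1)^j)$ for $\mathbf D_m^*$.
\item For $\Lambda_a$: the number of integers $|h|\le j/m$ with $h(m+1)$ even on $V_j^0$ and $V_j^a$, and with $h(m+1)$ odd on the other two blocks.
\item For $\Pi$, where $m=2n$: $2\lfloor j/n\rfloor+1$ on $V_j^0$, and zero on the other blocks.
\end{itemize}

For $\mathbf C_N$, $\Lambda_a$ and $\Pi$, the block $V_j^b$ is repeated an odd number of times exactly when $b$ lies in $\{0,1,2,3\}$, $\{0,a\}$ and $\{0\}$ respectively. Given two of these five groups, take the least eigenvalue on the lines $V_1^b$ with $b$ in the symmetric difference of their sets. By Lemma~\ref{lem:low}(1), its two multiplicities have different parity.

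The number $\nu_2$ is an eigenvalue for every group except $\mathbf T^*,\mathbf O^*,\mathbf I^*$. These have distinct orders and no invariants in $V_1$ or $V_2$, so their positive eigenvalues are at least $9x_1+3x_2>\nu_2$. Likewise $\nu_1=x_1+x_2$ is an eigenvalue for $\mathbf C_N$ and $\Lambda_3$ but not for $\mathbf D_m^*$, $m\ge2$.

It remains to compare $\Pi$, $\Lambda_1$ and $\Lambda_2$ with $\mathbf D_m^*$. The \emph{excess} of a block is its number of repetitions for the group in question minus that for $\mathbf D_m^*$. We use the list in Lemma~\ref{lem:low}(3) and the fact that the $\nu_j$ strictly increase.

For $\Pi$ the excess is zero on $V_1^1$, $V_1^2$ and $W_0,\dots,W_n$. On $(W_{n+1},V_2^1)$ it is $(2,-1)$ if $n\ge3$ and $(3,-2)$ if $n=1$. So the two multiplicities of $\min(\nu_{n+1},\tau)$ differ.

Now let $\{a,b\}=\{1,2\}$ and suppose that $\Lambda_a$ and $\mathbf D_m^*$ give isospectral quotients. The excess is $1$ on $V_1^a$, zero on $V_1^b$ and $W_0,\dots,W_{m-1}$, and $-1$ on $W_m$. Since $x_b+x_3<\tau$, this and Lemma~\ref{lem:length} give
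$$\nu_m=x_b+x_3,\qquad x_3=m^2x_a.$$
If $a=1$, then $\nu_m\ge m^2x_1+mx_2>x_3+x_2$, a contradiction. If $a=2$ and $m\ge3$, then $V_2^1$ has excess $-1$, while $\nu_m<\tau<\nu_{m+1}$ by Lemma~\ref{lem:low}(4). So the multiplicities of $\tau$ differ.

Finally let $a=m=2$, and scale so that $(x_1,x_2,x_3)=(s,1,4)$. From $s+4=\nu_2\le3(s+1)$ we get $v:=1-s\le\frac12$. The line $V_2^2$ has eigenvalue $s+8$ and excess $-1$. Among the blocks with $j\le2$ only $V_1^2$ has positive excess, and its eigenvalue is $s+4$. So it suffices to show that $H>s+8$ on $V_j$ for $j\ge3$. On the blocks other than $W_j$ we have $H\ge9s+6>s+8$. On $W_3$, by \eqref{eq:T}, the operator $H-9s-3$ has matrix $\left(\begin{smallmatrix}3v&-3v\\-5v&5v+12\end{smallmatrix}\right)$. Its least eigenvalue is at least
$$\frac{\det}{\tr}=\frac{36v}{8v+12}\ge\frac{9v}4>8v-3=5-8s.$$
Thus $\nu_j\ge\nu_3>s+8$ for $j\ge3$.
\end{proof}

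\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:A}, both manifolds are quotients of one left-invariant metric on $S^3$. If it is round, we use the theorem that isospectral three-dimensional spherical space forms are isometric \cite{IY,Ya,Ik}. Otherwise we apply Proposition~\ref{prop:Berger} or Proposition~\ref{prop:generic}.
\end{proof}

\section{On hearing local homogeneity near constant curvature}\label{sec:all}

We first show that a manifold isospectral to a nearly round locally homogeneous one is itself nearly round. A combination of $a_0,\dots,a_3$ then forces its metric to be, up to a small error, a sum of a left-invariant and a right-invariant tensor. Finally, the eigenvalue clusters show that one of the two deformations is absent. Let $g_0$ be the round metric of curvature one, and let $\langle\cdot\rangle$ denote the mean value.

\subsection{Compactness}
Let $S$ be the scalar curvature and $Z$ the traceless Ricci tensor. In dimension three, the formulas of \cite{Be,Sa} reduce to $6a_1=\int S$ and
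\begin{equation}\label{eq:a23}
\begin{aligned}
360\,a_2&=\int\big(6|Z|^2+5S^2\big),\\
7!\,a_3&=\int\big(-6|\nabla Z|^2-17|\nabla S|^2+\tfrac{35}9S^3+20S|Z|^2-28\tr Z^3\big).
\end{aligned}
\end{equation}

\begin{lem}[cf.\ \cite{BPP}]\label{lem:compact}
Suppose that each heat invariant of a sequence of closed connected three-manifolds converges to that of $(\Gamma\bs S^3,g_0)$. Then a subsequence converges smoothly, modulo diffeomorphisms, to a space form $(\Gamma'\bs S^3,g_0)$ with $|\Gamma'|=|\Gamma|$.
\end{lem}

\begin{proof}
We have $\int(6|Z|^2+5(S-6)^2)=360(a_2-a_1)+180a_0\to0$. So $\Ric-2g\to0$ in $L^2$, while the volumes tend to a positive limit. We apply three known results, the first two with exponent $2>3/2$.
\begin{enumerate}
\item If the part of $\Ric$ below $2$ has small enough mean square, the diameter is at most $2\pi$ \cite{Au}.
\item A family with volume bounded below, diameter and $\|\Rm\|_{L^2}$ bounded above, and negative part of $\Ric$ small enough in mean square, is precompact in the $C^\alpha$ topology for $\alpha<1/2$ \cite{PW}. In particular, its Sobolev constants are bounded.
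\item In dimension three, bounds on the Sobolev constant and on the heat invariants give a bound on each $\|\nabla^k\Rm\|_\infty$ \cite{An,BPP}.
\end{enumerate}
The Cheeger--Gromov theorem now yields a smooth limit. It has $\Ric=2g$ and the same volume as $\Gamma\bs S^3$.
\end{proof}

\subsection{A spectral functional that vanishes on homogeneous metrics}
Given a metric $g$ on $S^3$ near $g_0$, rescale it so that $\langle S\rangle=6$. Guided by \eqref{eq:b123} and \eqref{eq:vol}, define
$$A=3,\qquad C=\tfrac14(27-30b_2),\qquad B=16\pi^2/\vol(g),$$
where again $b_k=a_k/a_0$. Let $P_1$ be the root near $3$ of $3P_1^2-BP_1-C=0$, let $P_3=3P_1-B$, and set
$$\F(g)=184A^3-576AC-48\big((A^2-4C)P_1^2+5P_3^2\big)-7!\,b_3.$$
The functional $\F$ is invariant under scaling and diffeomorphisms, and by \eqref{eq:a23} it is smooth near $g_0$ in the Sobolev space $H^3$. By construction it vanishes on the left-invariant and the right-invariant metrics.

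Let $\mathcal L$ and $\mathcal R$ be the spaces of traceless left-invariant and right-invariant symmetric two-tensors. Write the space of divergence-free symmetric two-tensors as the $\SO(4)$-invariant orthogonal sum $\R g_0\oplus\mathcal L\oplus\mathcal R\oplus\mathcal K$.

\begin{lem}\label{lem:F}
If $L\in\mathcal L$, $R\in\mathcal R$ and $k\in\mathcal K$ are small in $H^3$ and $\F(g_0+L+R+k)=0$, then $\|k\|_{H^3}=O(|L||R|)$.
\end{lem}

\begin{proof}
Let $g$ be the rescaling of $g_0+h$, and put $s=S-6$. Both $3-C=\frac1{48}\langle6|Z|^2+5s^2\rangle$ and $B-8$ are of second order in $h$, the latter because $g_0$ is critical for the normalized total scalar curvature. To this order, $10(P_1-3)=3(B-8)+(C-3)$. Substituting and using \eqref{eq:a23}, we get
$$\F=\big\langle6|\nabla Z|^2-\tfrac{564}5|Z|^2+17|\nabla s|^2-64s^2\big\rangle+\tfrac{1536}5(B-8)+O(\|h\|_{H^3}^3).$$
Let $\F_2$ be the quadratic part. It is unchanged by adding to $h$ a Lie derivative or a multiple of $g_0$. Modulo these, $h$ is a sum of the following two kinds of modes \cite[Chapter 4]{Bes}. Distinct modes lie in inequivalent representations of $\SO(4)$, so they are orthogonal for $\F_2$.

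\emph{Transverse traceless $h$ with $\nabla^*\nabla h=\Lambda h$.} Here $\Lambda=n(n+2)-2$ with $n\ge2$, and the eigenspace for $\Lambda=6$ is the ten-dimensional space $\mathcal L\oplus\mathcal R$ (see \cite{RO}). To leading order, $s=0$, $Z=\frac12(\Lambda+2)h$ and $B-8=\frac12(\Lambda+2)\langle|h|^2\rangle$. Hence
$$\F_2=\tfrac32(\Lambda+2)(\Lambda-6)\big(\Lambda-\tfrac{54}5\big)\langle|h|^2\rangle.$$

\emph{Conformal $h=2\phi g_0$ with $\Delta\phi=\lambda\phi$ and $\lambda\ge8$.} To leading order, $s=4(\lambda-3)\phi$, $B-8=-4(\lambda-3)\langle\phi^2\rangle$, and $-Z$ is the traceless Hessian of $\phi$. So $\langle|Z|^2\rangle=\frac23\lambda(\lambda-3)\langle\phi^2\rangle$ and $\nabla^*\nabla Z=(\lambda-6)Z$. Hence
$$\F_2=\tfrac{12}5(\lambda-3)(115\lambda^2-808\lambda+768)\langle\phi^2\rangle.$$

These cubics are positive for $\Lambda\ge13$ and $\lambda\ge8$. The projection onto divergence-free tensors is bounded on $H^3$, so $\F_2(k)\ge2c\|k\|_{H^3}^2$ on $\mathcal K$ for some $c>0$.

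The differential of $\F$ at $g_0+L$ is invariant under left translations and vanishes on left-invariant tensors. By averaging, it is zero. The same holds at $g_0+R$. Therefore, at $g_0+L+R$ we have $\F=O(|L|^2|R|^2)$ and $\|d\F\|=O(|L||R|)$. Taylor's theorem in $k$ gives
$$0\ge c\|k\|_{H^3}^2-O(|L||R|)\,\|k\|_{H^3}-O(|L|^2|R|^2),$$
and the lemma follows.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:C}}
For a quadratic form $Q$ on $\R^3$, write $Q(J)=\sum Q_{ab}J_aJ_b$. For integer $j$, put $U_j(\Gamma)=(V_j\otimes V_j)^\Gamma$. The next lemma is the usual classical limit for spins.

\begin{lem}\label{lem:moments}
Let $\Gamma\le\SO(4)$ be finite, and suppose that $T=Q(J)\otimes1+1\otimes Q'(J)$ commutes with $\Gamma$. For each $m\ge0$, as $j\to\infty$,
$$\frac1{(2j+1)^2}\tr\big((T/j^2)^m\,\big|\,U_j(\Gamma)\big)\longrightarrow\frac{|\Gamma\cap\{\pm1\}|}{|\Gamma|}\big\langle(Q(x)+Q'(y))^m\big\rangle_{S^2\times S^2}.$$
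\end{lem}

\begin{proof}
Let $l\in S^3$, and take a weight basis of $V_j$ for a circle containing $l$. By the formulas for the raising and lowering operators, the diagonal entry of $(Q(J)/j^2)^n$ at weight $k$ is, up to a uniform $o(1)$, the mean of $Q^n$ over the circle at height $k/j$ in $S^2$. So $(2j+1)^{-1}\tr\big(l\,(Q(J)/j^2)^n\big)$ tends to $\langle Q^n\rangle$ if $l=\pm1$ and, by oscillation, to $0$ otherwise. Now expand $T^m$ and average over $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose the theorem fails for $N$. A left-invariant metric whose curvatures are near $1$ has $\mu$ near $\pm(1,1,1)$, and $\SO(4)$ has finitely many conjugacy classes of subgroups of order $N$. So there are a group $\Gamma$ of order $N$ and left-invariant, $\Gamma$-invariant metrics $g_i\to g_0$ such that each $(\Gamma\bs S^3,g_i)$ is isospectral, but not isometric, to some $(M_i',g_i')$. The spectrum shows that $M_i'$ is connected and three-dimensional.

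By Lemma~\ref{lem:compact} we may assume that $M_i'=\Gamma'\bs S^3$ with $|\Gamma'|=N$, and that $g_i'\to g_0$ smoothly. By the slice theorem \cite{Eb}, after applying diffeomorphisms $g_i'-g_0$ is divergence-free and still tends to zero in $H^3$. Lifting to $S^3$, write
$$g_i'=c_i(g_0+L_i+R_i+k_i),\qquad c_i\to1,$$
where each summand is $\Gamma'$-invariant. On $S^3$ the metrics $g_i'$ and $g_i$ have the same heat invariants, so $\F(g_i')=0$. By Lemma~\ref{lem:F}, $\|k_i\|_{C^0}=O(|L_i||R_i|)$. If $L_i$ or $R_i$ vanished, $g_i'$ would be locally homogeneous, contrary to Theorem~\ref{thm:B}. So both are non-zero. Passing to a subsequence, and reversing orientation if necessary, we may assume $|R_i|/|L_i|\to\kappa\in[0,1]$.

Put $\mathsf L_i=\Delta_{g_0+L_i}-\Delta_{g_0}$ and $\mathsf R_i=\Delta_{g_0+R_i}-\Delta_{g_0}$. These operators commute with $\Gamma'$ and act on different factors of $V_j\otimes V_j$. Along a subsequence,
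$$\mathsf L_i/|L_i|\to Q_L(J),\qquad\mathsf R_i/|R_i|\to Q_R(J),$$
for non-zero traceless forms $Q_L$ and $Q_R$. Up to $O(|L_i||R_i|)$, the inverse of the metric $g_i'/c_i$ is the principal symbol of $\Delta_{g_0}+\mathsf L_i+\mathsf R_i$, and its volume density is constant. The min-max principle and isospectrality therefore give the following, for each fixed $j$ and large $i$:
\begin{itemize}
\item[$(*)$] the ordered eigenvalues of $c_i\Delta_{g_i}-\Delta_{g_0}$ on $U_j(\Gamma)$ differ by $O(|L_i||R_i|)$ from those of $\mathsf L_i+\mathsf R_i$ on $U_j(\Gamma')$.
\end{itemize}
Here $c_i\Delta_{g_i}-\Delta_{g_0}=1\otimes Q_i(J)$ for a form $Q_i$ independent of $j$.

\emph{Case 1: $\kappa=0$.} By Lemma~\ref{lem:moments} we can fix $j$ with $\dim U_j(\Gamma)>4(2j+1)$. Then $1\otimes Q_i(J)$ has an eigenvalue of multiplicity at least five on $U_j(\Gamma)$. By $(*)$, five of the sums $l+r$ lie in an interval of length $O(|L_i||R_i|)$, where $l$ and $r$ run over the eigenvalues of $\mathsf L_i$ and $\mathsf R_i$ on $V_j$, with multiplicity.

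In suitable axes, each of $Q_L(J)$ and $Q_R(J)$ is a direct sum of two tridiagonal matrices with non-zero off-diagonal entries, as in \eqref{eq:T}. So their eigenvalues have multiplicity at most two. The interval determines $l$ up to $O(|R_i|)=o(|L_i|)$, which leaves at most two choices. For each of them it determines $r$ up to $o(|R_i|)$, which again leaves at most two. There are thus at most four sums in the interval, a contradiction.

\emph{Case 2: $\kappa>0$.} The forms $Q_i/|L_i|$ are bounded. Otherwise $(*)$ would give a non-zero limit $Q$ of $Q_i/|Q_i|$ with $1\otimes Q(J)=0$ on every $U_j(\Gamma)$, contrary to Lemma~\ref{lem:moments} with $m=2$. So we may assume $Q_i/|L_i|\to Q$. Let $i\to\infty$ in $(*)$, and then $j\to\infty$. By Lemma~\ref{lem:moments}, the functions $Q(x)$ and $Q_L(x)+\kappa Q_R(y)$ on $S^2\times S^2$ have the same moments. In particular, $Q$ is traceless.

Up to a factor, traceless forms on $\R^3$ have only one quartic $\SO(3)$-invariant. Evaluating on $3x_3^2-|x|^2$ shows that they all satisfy $\langle Q^4\rangle=\frac{15}7\langle Q^2\rangle^2$. With $p=\langle Q_L^2\rangle$ and $q=\kappa^2\langle Q_R^2\rangle$, equality of the second and fourth moments gives
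$$\tfrac{15}7(p+q)^2=\tfrac{15}7(p^2+q^2)+6pq.$$
Hence $pq=0$, which is false. This completes the proof.
\end{proof}

\begin{thebibliography}{LSS2}
\bibitem[An]{An} M. Anderson, \emph{Remarks on the compactness of isospectral sets in low dimensions}, Duke Math. J. 63 (1991).
\bibitem[Au]{Au} E. Aubry, \emph{Finiteness of $\pi_1$ and geometric inequalities in almost positive Ricci curvature}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007).
\bibitem[Be]{Be} M. Berger, \emph{Le spectre des vari\'et\'es riemanniennes}, Rev. Roumaine Math. Pures Appl. 13 (1968).
\bibitem[Bes]{Bes} A. Besse, \emph{Einstein Manifolds}, Springer, 1987.
\bibitem[BPP]{BPP} R. Brooks, P. Perry and P. Petersen, \emph{Spectral geometry in dimension 3}, Acta Math. 173 (1994).
\bibitem[CY]{CY} J. Cheeger and S.-T. Yau, \emph{A lower bound for the heat kernel}, Comm. Pure Appl. Math. 34 (1981).
\bibitem[DR]{DR} P. Doyle and J. P. Rossetti, \emph{Tetra and Didi, the cosmic spectral twins}, Geom. Topol. 8 (2004).
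\bibitem[DG]{DG} J. Duistermaat and V. Guillemin, \emph{The spectrum of positive elliptic operators and periodic bicharacteristics}, Invent. Math. 29 (1975).
\bibitem[Eb]{Eb} D. Ebin, \emph{The manifold of Riemannian metrics}, Proc. Sympos. Pure Math. 15 (1970).
\bibitem[HL]{HL} J. Henkel and E. Lauret, \emph{Hodge Laplacian on $1$-forms of homogeneous $3$-spheres}, arXiv:2605.05406.
\bibitem[Ik]{Ik} A. Ikeda, \emph{On the spectrum of a Riemannian manifold of positive constant curvature}, Osaka J. Math. 17 (1980).
\bibitem[IY]{IY} A. Ikeda and Y. Yamamoto, \emph{On the spectra of 3-dimensional lens spaces}, Osaka J. Math. 16 (1979).
\bibitem[KS]{KS} J. Kling and D. Schueth, \emph{On the Dirac spectrum of homogeneous 3-spheres}, J. Geom. Anal. 32 (2022).
\bibitem[La]{La} E. Lauret, \emph{The smallest Laplace eigenvalue of homogeneous 3-spheres}, Bull. Lond. Math. Soc. 51 (2019).
\bibitem[LWZ]{LWZ} Y. Li, Y. Wu and J. Zhou, \emph{Shortest closed geodesics on three-dimensional isospectral manifolds}, arXiv:2609.28380.
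\bibitem[LSS1]{LSS1} S. Lin, B. Schmidt and C. Sutton, \emph{Geometric structures and the Laplace spectrum, Part I}, Ann. Inst. Fourier, doi:10.5802/aif.3602; arXiv:1905.11454.
\bibitem[LSS2]{LSS2} S. Lin, B. Schmidt and C. Sutton, \emph{Geometric structures and the Laplace spectrum, Part II}, Trans. Amer. Math. Soc. 374 (2021); arXiv:1910.14118.
\bibitem[Mi]{Mi} J. Milnor, \emph{Curvatures of left invariant metrics on Lie groups}, Adv. Math. 21 (1976).
\bibitem[Mo]{Mo} S. Molchanov, \emph{Diffusion processes and Riemannian geometry}, Russian Math. Surveys 30 (1975).
\bibitem[PW]{PW} P. Petersen and G. Wei, \emph{Relative volume comparison with integral curvature bounds}, Geom. Funct. Anal. 7 (1997).
\bibitem[RO]{RO} M. Rubin and C. Ord\'o\~nez, \emph{Eigenvalues and degeneracies for $n$-dimensional tensor spherical harmonics}, J. Math. Phys. 25 (1984).
\bibitem[Sa]{Sa} T. Sakai, \emph{On eigen-values of Laplacian and curvature of Riemannian manifold}, T\^ohoku Math. J. 23 (1971).
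\bibitem[TS]{TS} W. Threlfall and H. Seifert, \emph{Topologische Untersuchung der Diskontinuit\"atsbereiche endlicher Bewegungsgruppen des dreidimensionalen sph\"arischen Raumes}, Math. Ann. 104 (1931) and 107 (1933).
\bibitem[Ya]{Ya} Y. Yamamoto, \emph{On the number of lattice points in the square $|x|+|y|\le u$ with a certain congruence condition}, Osaka J. Math. 17 (1980).
\end{thebibliography}

\end{document}
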